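\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[left=3cm,top=2cm,bottom=3.5cm,right=2.5cm,nohead]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sine}{\operatorname{Sine}_{\beta}}

\title{Rigidity of the $\Sine$ process by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof that, for every $\beta>0$, the $\Sine$ process is rigid in the sense of Ghosh and Peres, a theorem due to Chhaibi and Najnudel and, independently, to Dereudre, Hardy, Lebl\'e and Ma\"ida. The variance estimate behind the proof comes from a single integration by parts against the density of the Circular Beta Ensemble. No Jack polynomials, matrix models or DLR equations are needed.
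\end{abstract}

\section{Introduction}

A point process on $\R$ is a random locally finite sum of Dirac masses. For such a process $X$ and a Borel set $B$, we write $X(B)$ for the number of points in $B$, and $\Sigma_B$ for the $\sigma$-algebra generated by the variables $X(A)$, where $A$ runs over the Borel subsets of $B$. Thus $\Sigma_B$ describes what is known to an observer who sees only the points lying in $B$.

If $X$ is a Poisson process, seeing the complement of $B$ says nothing about $X(B)$. The opposite behaviour was studied by Holroyd and Soo \cite{HS13}, and was named by Ghosh \cite{G15} and Ghosh and Peres \cite{GP17}.

\begin{definition}\label{rigidity}
A point process $X$ on $\R$ is called {\it rigid} if, whenever $B\subset\R$ is a bounded Borel set, $X(B)$ is almost surely equal to a $\Sigma_{\R\setminus B}$-measurable random variable.
\end{definition}

Ghosh \cite{G15} established this property for the determinantal sine-kernel process, and Bufetov \cite{B16} for the Airy and Bessel processes. The sine-kernel process is the case $\beta=2$ of a family indexed by $\beta>0$. The {\it Circular Beta Ensemble} ($C\beta E$) of dimension $n$ is the law of $n$ angles $\theta_1,\dots,\theta_n\in(-\pi,\pi]$ with density
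\begin{equation}\label{density}
\rho(\theta_1,\dots,\theta_n)=\frac{1}{Z_{n,\beta}}\prod_{1\leq j<l\leq n}|e^{i\theta_j}-e^{i\theta_l}|^{\beta}.
\end{equation}
Killip and Stoiciu \cite{KS09} showed that the points $n\theta_j/2\pi$ converge in law, for the vague topology, as $n\to\infty$. The limit is the $\Sine$ process. It was also obtained from the Gaussian Beta Ensemble by Valk\'o and Vir\'ag \cite{VV09}. The statement we prove is the following.

\begin{theorem}[\cite{CN18,DHLM21}]\label{main}
For every $\beta>0$, the $\Sine$ process, that is, the limit in law of $\sum_{j=1}^n\delta_{n\theta_j/2\pi}$ under \eqref{density}, is rigid in the sense of Definition \ref{rigidity}.
\end{theorem}

We know of two earlier proofs. That of Chhaibi and Najnudel \cite{CN18} starts from the bound $\E[|\sum_j e^{ik\theta_j}|^2]\leq C(\beta)k$ for $0<k\leq n/2$. This bound is quoted from Jiang and Matsumoto \cite{JM15}, who derive it from the theory of Jack polynomials. Dereudre, Hardy, Lebl\'e and Ma\"ida \cite{DHLM21} first establish canonical Dobrushin--Lanford--Ruelle (DLR) equations for $\Sine$, and then study the Campbell measures of their solutions. The proof below uses only the formula \eqref{density} and the convergence which defines $\Sine$.

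We follow the strategy of Ghosh and Peres, which is to exhibit test functions tending to $1$ whose linear statistics have fluctuations tending to $0$. Ours are
\begin{equation}\label{test}
f_p=\frac1p\sum_{a=1}^{p}\varphi_{2^a},\qquad\text{where}\quad \varphi_L(x)=\frac{L^2}{L^2+x^2}.
\end{equation}
Averaging over scales in order to reduce the variance is a known device, used in \cite{GP17} and in \cite{CN18}. From \cite{CN18} we also take the idea of diagonalizing the variance on the circle, by rotational invariance, before letting $n\to\infty$. The advantage of \eqref{test} is that it does not require a bound on each Fourier mode. An Abel sum of the modes suffices, and Lemma \ref{key} bounds this sum directly, for all dimensions and all radii.

The identity behind that lemma is a {\it loop equation}. Such equations go back, in this context, to Johansson \cite{J98}; for the $C\beta E$, see Lambert \cite{L21}. The closest earlier work is that of Bourgade, Mody and Pain \cite{BMP22}, who showed that loop equations give optimal moment bounds for the Stieltjes transform of $\beta$-ensembles on the line, down to the microscopic scale. Versions for $\Sine$ are due to Bourgade and Huang \cite{BH26} and to Bourgade, Sodin and Zeitouni \cite{BSZ26}. Lemma \ref{key} is a circular, second-moment analogue of these local laws, and we borrow two ideas from this line of work: testing the loop equation against a conjugated Stieltjes transform, and dominating the derivative of the transform by a Poisson kernel. In \cite{BMP22}, several loop equations are combined and a stability lemma for a quadratic equation is then applied. Here one equation is enough, because its real part contains a positive term which absorbs the error.

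The proof occupies the next section. For a point process $X$ and a Borel function $f\geq0$, we write $X(f)$ for the sum of $f$ over the points of $X$, counted with multiplicity, and $\int f$ for the Lebesgue integral of $f$ over $\R$.

\section{Proof of the main theorem}

Fix $\beta>0$ and put $K=1+2/\beta$. Let $\theta_1,\dots,\theta_n$ have density \eqref{density}, and let $T_k=\sum_{j=1}^n e^{ik\theta_j}$ for $k\in\Z$. Rotating all the points $e^{i\theta_j}$ by the same angle preserves their law. Hence each $\theta_j$ is uniform, and
\begin{equation}\label{orth}
\E[T_k\overline{T_{k'}}]=0\qquad\text{for }k\neq k'.
\end{equation}
Since $|T_k|\leq n$, all the series below converge absolutely and uniformly in the angles.

\begin{lemma}\label{key}
For all $n\geq1$ and $0<r<1$,
$$\sum_{k\geq1}r^{2k}\,\E[|T_k|^2]\leq K^2\,\frac{r^2}{(1-r^2)^2}.$$
\end{lemma}

\begin{proof}
Set
$$z_j=re^{i\theta_j},\qquad w_j=\frac{z_j}{1-z_j},\qquad h=\sum_{j}w_j=\sum_{k\geq1}r^kT_k.$$
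By \eqref{orth}, the quantity to be bounded is $\E[|h|^2]$. Write $\partial_j=\partial/\partial\theta_j$ and note that $1+w_j=1/(1-z_j)$. Then
$$\partial_jw_j=iw_j(1+w_j),\qquad
\partial_j\log\rho=\frac{\beta}{2}\sum_{l\neq j}\cot\frac{\theta_j-\theta_l}{2}
=\frac{i\beta}{2}\sum_{l\neq j}\frac{z_j+z_l}{z_j-z_l},$$
the second formula being valid when the angles are distinct. Let
$$D=\sum_jw_j(1+w_j),\qquad G=\sum_j|w_j|^2(1+\overline{w_j}).$$
Grouping the terms $(j,l)$ and $(l,j)$, and using $w_j-w_l=(z_j-z_l)(1+w_j)(1+w_l)$, we find
$$\sum_jw_j\,\partial_j\log\rho
=\frac{i\beta}{2}\sum_{j<l}(z_j+z_l)(1+w_j)(1+w_l)
=\frac{i\beta}{2}\sum_{j\neq l}w_j(1+w_l)
=\frac{i\beta}{2}\big(h(n+h)-D\big).$$
The product rule now gives, almost everywhere,
$$\sum_j\partial_j\big(w_j\overline h\rho\big)
=i\Big(D\overline h-G+\frac{\beta}{2}\,\overline h\,\big(h(n+h)-D\big)\Big)\rho.$$
Each term on the left has integral zero. Indeed, for every $\beta>0$, the function $w_j\overline h\rho$ is periodic and absolutely continuous in $\theta_j$, and its derivative is integrable on $(-\pi,\pi]^n$, with singularities of order at worst $|e^{i\theta_j}-e^{i\theta_l}|^{\beta-1}$. Integrating, and multiplying by $4/(i\beta)$, we obtain
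\begin{equation}\label{loop}
\E\big[2(n+h)|h|^2\big]=\E\Big[2\Big(1-\frac2\beta\Big)D\overline h+\frac4\beta\,G\Big].
\end{equation}

Put $\delta=1-r^2$ and $Q=\sum_j|1-z_j|^{-2}$. The Poisson kernel $\delta|1-z_j|^{-2}$ has mean $1$ and equals $1+2\operatorname{Re}w_j$. Moreover, $|1-z_j|\geq1-r\geq\delta/2$. Therefore
$$\E[Q]=\frac n\delta,\qquad 2\operatorname{Re}(n+h)=n+\delta Q,\qquad |D|\leq rQ,\qquad |G|\leq\frac{2r^2}{\delta}\,Q.$$
Taking real parts in \eqref{loop}, and then using $2xy\leq\delta x^2+y^2/\delta$ with $x=|h|$ and $y=|1-2/\beta|\,r$, we get
\begin{align*}
n\,\E[|h|^2]+\delta\,\E[Q|h|^2]
&\leq\E\Big[Q\Big(2\Big|1-\frac2\beta\Big|\,r|h|+\frac{8r^2}{\beta\delta}\Big)\Big]\\
&\leq\delta\,\E[Q|h|^2]+\Big(\Big(1-\frac2\beta\Big)^2+\frac8\beta\Big)\frac{r^2}{\delta}\,\E[Q].
\end{align*}
The term $\delta\,\E[Q|h|^2]$ is finite and cancels. What remains is $n\,\E[|h|^2]\leq K^2nr^2/\delta^2$, as required.
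\end{proof}

We next move to the real line, by considering the $n$-periodic point process
$$X_n=\sum_{j=1}^n\sum_{m\in\Z}\delta_{n\theta_j/2\pi+nm}.$$
As each $\theta_j$ is uniform, $\E[X_n(f)]=\int f$ for every Borel function $f\geq0$. The lemma shows that the functions $f_p$ of \eqref{test} have small fluctuations, uniformly in the dimension.

\begin{proposition}\label{finite}
For all $n,p\geq1$,
$$\E\Big[\Big(X_n(f_p)-\int f_p\Big)^2\Big]\leq\frac{3K^2}{2p}.$$
\end{proposition}

\begin{proof}
For $L>0$, we have $\int_\R\varphi_L(x)e^{-2i\pi\lambda x}dx=\pi Le^{-2\pi L|\lambda|}$. Hence, by the Poisson summation formula,
$$Y_L:=X_n(\varphi_L)-\int\varphi_L=\frac{\pi L}{n}\sum_{k\neq0}e^{-2\pi L|k|/n}\,T_k.$$
Let $L,M>0$ and choose $r=e^{-\pi(L+M)/n}$, so that
$$\frac{r}{1-r^2}=\frac{1}{2\sinh(\pi(L+M)/n)}\leq\frac{n}{2\pi(L+M)}.$$
From \eqref{orth}, the relation $T_{-k}=\overline{T_k}$ and Lemma \ref{key},
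$$\E[Y_LY_M]=\frac{2\pi^2LM}{n^2}\sum_{k\geq1}r^{2k}\,\E[|T_k|^2]\leq\frac{K^2}{2}\,\frac{LM}{(L+M)^2}.$$
For $L=2^a$ and $M=2^b$, the last fraction is at most $2^{-|a-b|}$. Consequently,
$$\E\Big[\Big(\frac1p\sum_{a=1}^pY_{2^a}\Big)^2\Big]
\leq\frac{K^2}{2p^2}\sum_{a,b=1}^p2^{-|a-b|}\leq\frac{3K^2}{2p},$$
which is the claim.
\end{proof}

Let $X$ be a $\Sine$ process. On $(-n/2,n/2]$, the points of $X_n$ are exactly the $n\theta_j/2\pi$. So $X_n(g)$ converges in law to $X(g)$ for every continuous $g\geq0$ with compact support, and a truncation carries the estimate over to $X$.

\begin{proposition}\label{limit}
For all $p\geq1$,
$$\E\Big[\Big|X(f_p)-\int f_p\Big|\Big]\leq\frac{2K}{\sqrt p}.$$
\end{proposition}

\begin{proof}
Let $g$ be continuous and compactly supported, with $0\leq g\leq f_p$. By Proposition \ref{finite}, the Cauchy--Schwarz inequality and the identity $\E[X_n(f_p-g)]=\int(f_p-g)$,
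$$\E\Big[\Big|X_n(g)-\int g\Big|\Big]\leq\frac{2K}{\sqrt p}+2\int(f_p-g).$$
By Fatou's lemma for convergence in law, the same inequality holds with $X$ in place of $X_n$. Now let $g$ increase to $f_p$ along a sequence. Then $X(g)\to X(f_p)$ and $\int g\to\int f_p<\infty$ by monotone convergence, and a second application of Fatou's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $B\subset\R$ be a bounded Borel set, and let $p$ tend to infinity along the fourth powers. The bounds of Proposition \ref{limit} are then summable. So, almost surely, all the $X(f_p)$ are finite and $X(f_p)-\int f_p\to0$.

For each $x$, we have $\varphi_{2^a}(x)\to1$ as $a\to\infty$, and hence $f_p(x)\to1$. Since $X$ has finitely many points in $B$, it follows that $X(f_p\mathbf{1}_B)\to X(B)$. Writing $X(f_p)=X(f_p\mathbf{1}_B)+X(f_p\mathbf{1}_{\R\setminus B})$, we conclude that, almost surely,
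$$X(B)=\lim_{q\to\infty}\Big(\int f_{q^4}-X\big(f_{q^4}\mathbf{1}_{\R\setminus B}\big)\Big).$$
Every term of this sequence is $\Sigma_{\R\setminus B}$-measurable. So is its upper limit, which equals $X(B)$ almost surely.
\end{proof}

\end{document}
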